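# Global convergence of Infomax: the likelihood of independent component analysis has no spurious local maxima under standard source distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Infomax estimates the unmixing matrix of independent component analysis by local maximization of a non-concave likelihood with a fixed working density. Whether it can be trapped at a non-separating local maximum has remained open in general dimension, even for the correctly specified Laplace, logistic and hyperbolic secant models. We settle this question. In every dimension, each critical point of the expected log-likelihood is either a separating global maximizer or has a direction of strictly positive curvature. The result allows misspecification and holds over a nonparametric class of Gaussian scale mixture sources, including all those whose mixing variance has a log-concave density. For the log cosh likelihood and all large samples, it follows that the local maximizer is unique up to order and signs, and that batch Infomax with a small step converges to it from almost every initial value. Some restriction on the mixing law is necessary: in every dimension at least seven, contaminated Gaussian sources can produce spurious local maxima.

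## 1. Introduction

Recovering independent signals from their linear mixtures is a basic task in neuroimaging, audio processing and econometrics, and it underlies causal discovery in linear non-Gaussian models [25]. The problem is known as independent component analysis (ICA). When at most one source is Gaussian, the sources are identifiable up to order and scale [13].

One of the most widely used estimators is Infomax [6]. It maximizes a likelihood in which a fixed working density replaces the unknown source densities [9, 24], usually by the natural gradient iteration [3, 10]. Its local theory is classical. The conditions for a separating matrix to be a stable equilibrium were found in [2, 10]; see [15] for a recent account. These conditions do not exclude other stable equilibria, and so do not determine what the algorithm returns.

The belief that a super-Gaussian working density separates super-Gaussian sources is part of the *one-bit-matching conjecture* of Xu, Cheung and Amari; see [19]. It has been studied for global optima [19], for local optima with two sources [20], and for local optima in general dimension [27]. These works analyze a surrogate criterion that retains only skewness and kurtosis.

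Other global results have different restrictions. Two-channel systems with a cubic nonlinearity are treated in [12]. For the extraction of one source at a time, spurious optima are excluded for the kurtosis contrast [14] and under strong sub- or super-Gaussianity [7, 23]. They do occur for the tanh nonlinearity with bimodal sources [26]. Most recently, Jin [17] showed that the signed permutations are the only local maximizers of the entrywise $\ell_4$ norm on the orthogonal group, by exhibiting a rank-two escape direction at every other critical point. This covers the kurtosis criterion for whitened, identically distributed sources of positive kurtosis. To our knowledge, no such theorem is available in general dimension for the Infomax likelihood itself, even when the working density is correct.

Our starting point is an idea of Chaudhuri, Bhattacharya and Ni [11], developed for Bayesian selection of directed acyclic graphs. They pair a Laplace working likelihood with Gaussian scale mixture errors. After conditioning on the latent scales, the risk depends only on the squared entries of the matrix that maps errors to residuals, and Hadamard's inequality identifies its global minimizers.

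In this work we use that representation to study *all critical points* of the ICA likelihood. At a critical point, suitably weighted squared entries form a doubly stochastic matrix. This gives a rank-two perturbation, in the spirit of [17] but without orthogonality, whose curvature is controlled by two independent latent variances. A new inequality for exponentially tilted variances then determines the sign of the curvature. We deduce the absence of spurious optima and the global convergence of the algorithm. We also show that the conclusion fails for unrestricted scale mixtures.

Section 2 formulates the problem, and Section 3 describes the working likelihood and its global optima. Section 4 contains the results on local optima, and Section 5 those on the sample likelihood and the algorithm. Section 6 concludes. The proofs are in the appendices.

## 2. Problem formulation

**Preliminaries.** The rows of a matrix $A=(a_{kl})$ are $a_k^T$, and $e_k$ is the $k$th coordinate vector. A square matrix is *monomial* if each row and each column has exactly one nonzero entry. We write $GL_p$ and $O_p$ for the invertible and the orthogonal $p\times p$ matrices. All criteria are minimized, and a *strict saddle* is a critical point at which the Hessian has a negative eigenvalue.

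### 2.1. Independent component model

We observe iid copies $X^{(1)},\dots,X^{(n)}$ of $X=Ms$, where $M\in GL_p$ is unknown and

$$s_j=\sqrt{V_j}\,Z_j,\qquad Z_j\sim N(0,1),\quad V_j>0,\quad \mathsf EV_j=1,\qquad j=1,\dots,p. \tag{1}$$

All $2p$ variables $V_j,Z_j$ are independent, and the $V_j$ may have different laws. The condition $\mathsf EV_j=1$ only fixes the scale of sources with finite variance. Throughout, at most one $V_j$ is constant, so at most one source is Gaussian.

### 2.2. Source distributions

Let $V>0$ have finite mean. For $t\ge0$, let $m_V(t)$ and $\sigma_V^2(t)$ be its mean and variance after tilting its law by $e^{-tV}$. Thus

$$m_V(t)=\frac{\mathsf E[Ve^{-tV}]}{\mathsf Ee^{-tV}},\qquad \sigma_V^2(t)=-m_V'(t)\quad(t>0).$$

**Definition 2.1 (Regularity).** The variable $V$, and the corresponding source, are *regular* if for every $t>0$,

$$\sigma_V^2(t)\le m_V(t)^2, \tag{R1}$$

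$$\mathsf EV-m_V(t)\le t\,(1+t\,\mathsf EV)\,\sigma_V^2(t). \tag{R2}$$

Both are equalities for exponential $V$, which corresponds to a Laplace source.

**Proposition 2.1 (Examples).** *Positive constants, positive variables with a log-concave density, and inverse gamma variables of shape at least $5$ are regular. Regularity is preserved by positive scaling, and by finite or countable independent sums with finite total mean.*

*In particular, the following sources and their independent linear combinations are regular: Gaussian, Laplace, Student's $t_\nu$ with $\nu\ge10$, and those with density proportional to $\operatorname{sech}^\kappa(y)$ for any $\kappa>0$.*

*Proof.* See Appendix A.1. ∎

Up to scale, $\kappa=1$ gives the hyperbolic secant law and $\kappa=2$ gives the logistic law.

## 3. Working likelihood

### 3.1. The risk function

Consider a working density proportional to $e^{-G}$. For an unmixing matrix $W$, put $A=WM$, so that $WX=As$. Separation means that $A$ is monomial. Up to an additive constant, the average negative log-likelihood and its expectation are

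$$H_n(A)=-\log|\det A|+\sum_{k=1}^p\mathsf P_n\,G(a_k^Ts),\qquad H(A)=-\log|\det A|+\sum_{k=1}^pF(a_k),$$

where $\mathsf P_n$ is the sample average and $F(a)=\mathsf E\,G(a^Ts)$. The linear change of variable from $W$ to $A$ preserves critical points and their types.

**Definition 3.1 (Admissibility).** The contrast $G$ is *admissible* if

$$G(y)=\int_0^\infty\frac{1-\cos\xi y}{\xi^2}\,\chi(\xi)\,d\xi$$

for a nonincreasing function $\chi\ge0$ with $0<\int_0^1\chi<\infty$.

The Laplace contrast $|y|$ has $\chi=2/\pi$. More generally, $|y|^q$ with $1\le q<2$ has $\chi(\xi)\propto\xi^{1-q}$. The Infomax contrast $\kappa\log\cosh y$ has $\chi(\xi)=\kappa\xi/\sinh(\pi\xi/2)$, because

$$\operatorname{sech}^2y=\int_0^\infty\frac{\xi\cos\xi y}{\sinh(\pi\xi/2)}\,d\xi .$$

From now on $G$ is admissible. As in [11], we condition on the latent variances. Given them, $a^Ts$ is centered Gaussian with variance $S_a=\sum_la_l^2V_l$. Substituting $t=\xi^2/2$ gives

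$$F(a)=\mathsf E\,\Psi(S_a),\qquad \Psi(v)=\int_0^\infty\frac{1-e^{-tv}}{2t}\,\mu(dt),\qquad \mu(dt)=t^{-1/2}\chi_0(t)\,dt, \tag{2}$$

where $\chi_0(t)=\chi(\sqrt{2t})/\sqrt2$ is nonincreasing. The function $\Psi$ is finite, increasing and strictly concave, with $\Psi(0)=0$.

### 3.2. Global minimizers

The following extends the Hadamard argument of [11] from the Laplace contrast to all admissible contrasts. It does not require regularity.

**Proposition 3.1 (Minimized risk).** *Under (1), the function $c\mapsto F(ce_l)-\log c$ has a unique critical point $c_l$ in $(0,\infty)$, which is its minimizer. The set of global minimizers of $H$ is*

$$\mathcal M=\{\Pi\operatorname{diag}(c_1,\dots,c_p):\ \Pi\text{ a signed permutation matrix}\}.$$

*Every monomial critical point of $H$ lies in $\mathcal M$.*

*Proof.* See Appendix A.2. ∎

## 4. Identifiability from local optimality

### 4.1. Absence of spurious optima

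**Theorem 4.1 (No spurious local optima).** *Let $p\ge2$, let the sources be regular, and let $G$ be admissible. Every critical point of $H$ on $GL_p$ outside $\mathcal M$ is a strict saddle. In particular, every local minimizer of $H$ is global and separates all the sources.*

*Proof.* See Appendix B.2. ∎

No relation between $G$ and the source densities is assumed. By Proposition 2.1, the correctly specified cases are included.

**Corollary 4.1 (Correct specification).** *In the ICA models with Laplace, logistic or hyperbolic secant sources, in every dimension, the only local maximizers of the expected log-likelihood are the true unmixing matrix and its signed row permutations.*

Many procedures first whiten the data and then optimize over rotations, symmetric FastICA [16] among them. At the population level this restricts $A$ to $O_p$. The restricted problem has different critical points, but the same conclusion holds.

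**Theorem 4.2 (Whitened criterion).** *Under the assumptions of Theorem 4.1, the signed permutations are the global minimizers of $H$ on $O_p$. Every other critical point of this restriction is a strict saddle on $O_p$.*

*Proof.* See Appendix B.3. ∎

### 4.2. Proof sketch

By (2), $\partial_lF(a_k)=w_{kl}a_{kl}$ for positive weights $w_{kl}$. At a critical point, the matrix $(w_{kl}a_{kl}^2)$ is doubly stochastic. If $A$ is not monomial, we choose an entry $(i,j)$ in a mixed row whose weight is relatively smallest. We then split the latent variance of row $i$ as $U+T$, where $U$ is the contribution of source $j$.

Along an explicit rank-two direction, the contributions of the determinant and of all $p$ rows sum to at most

$$\alpha\beta\,\Delta_T-\beta^2\Gamma_U-\alpha^2\Gamma_T,\qquad \alpha=w_{ij}a_{ij}^2,\quad\beta=1-\alpha .$$

Here $\Delta$ is the integrated loss of mean under tilting, and $\Gamma$ is an integrated tilted variance. The choice of $(i,j)$ gives $\alpha\Delta_T\le\beta\Delta_U$. The main analytic step, Lemma B.1, shows that the smaller of the two parts always satisfies $\Gamma\ge\Delta$. Together these facts make the bound negative.

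### 4.3. Necessity of a restriction on the mixing law

Proposition 3.1 holds for every scale mixture of finite variance. Theorem 4.1 does not.

**Theorem 4.3 (Spurious optima).** *Let $p\ge7$, and let $G(y)$ be $|y|$ or $\kappa\log\cosh y$. There are iid sources, each a mixture of two centered Gaussian laws, for which $H$ has a non-monomial local minimizer. Almost surely, for all large $n$, $H_n$ has a local minimizer in a fixed compact set that contains no monomial matrix.*

*Proof.* See Appendix B.4. ∎

These sources are symmetric and unimodal, with positive excess kurtosis. Thus the local-optimum form of the one-bit-matching conjecture, read for the exact likelihood, fails even for contaminated Gaussian sources.

## 5. Global convergence and consistency

Let $G(y)=\kappa\log\cosh y$. The batch Infomax iteration with step $\rho$ is

$$W_{r+1}=W_r+\rho\,\big\{I-\mathsf P_n[\kappa\tanh(W_rX)(W_rX)^T]\big\}W_r, \tag{3}$$

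where $\tanh$ acts coordinatewise.

**Theorem 5.1 (Global convergence of Infomax).** *Let $p$ be fixed and let the sources be regular. Almost surely, the following hold for all sufficiently large $n$.*

1. *The sample likelihood has exactly $2^pp!$ local maximizers. They are signed row permutations of one another, and all are global. Every other critical point of $H_n$ is a strict saddle.*
2. *For each compact $\mathcal K\subset GL_p$ there is $\rho_0>0$, depending on $\mathcal K$ and the data, with the following property. For each $\rho\in(0,\rho_0)$ and Lebesgue-almost every $W_0\in\mathcal K$, the iteration (3) converges to a global maximizer.*

*Moreover, any such maximizer $\hat W_n$ satisfies $\operatorname{dist}(\hat W_nM,\mathcal M)=O_p(n^{-1/2})$.*

*Proof.* See Appendix C. ∎

Thus the matrix that the algorithm computes is root-$n$ consistent, and no consistent initial estimate is needed.

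## 6. Conclusion

The scale mixture representation that identifies the global optimum of a misspecified likelihood also controls its other critical points. For regular sources, which include those of the standard Infomax models, there are no spurious optima in any dimension.

Several questions remain. Regularity is sufficient but is not claimed to be necessary, and our results do not cover Student's $t_\nu$ with small $\nu$. Theorem 5.1 concerns the smooth contrast with $p$ fixed. It does not bound the required sample size or the number of iterations. Skewed and sub-Gaussian sources lie outside (1) and would need another argument.

## Appendix A. Properties of the sources and the working model

Tilting by $e^{-t\sum V_l}$ preserves the independence of the $V_l$. Hence $m$ and $\sigma^2$ are additive over independent sums. Also, (R1) says that $(1/m_V)'\le1$. Integrating once, and then using $m_V=-(\log\mathsf Ee^{-tV})'$, gives

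$$m_V(t)\ge\frac{\mathsf EV}{1+t\,\mathsf EV},\qquad \mathsf Ee^{-tV}\le\frac1{1+t\,\mathsf EV} \tag{4}$$

for every regular $V$.

### A.1. Proof of Proposition 2.1

Constants and scaling are immediate. For an independent sum, (R1) follows from $\sum m_{V_l}^2\le(\sum m_{V_l})^2$. Condition (R2) follows on adding the individual inequalities, after increasing each $\mathsf EV_l$ on the right to the total mean.

In the remaining cases write $u=\mathsf EV$, $m=m_V$, $\sigma=\sigma_V$ and $g=u-m$, so that $g'=\sigma^2$.

*Log-concave laws.* Every tilted law is log-concave. We use two known facts. A positive log-concave variable has standard deviation at most its mean [4], which gives (R1). A centered log-concave variable $Y$ satisfies $\mathsf EY^3\le2(\mathsf EY^2)^{3/2}$ [8, Lemma 2]. Since $-(\sigma^2)'$ is the tilted third central moment, this gives $(1/\sigma)'\le1$.

Fix $t$ and put $b=\sigma(t)$. If $bt\ge1$, the right side of (R2) is at least $u$, so (R2) holds. If $bt<1$, then $\sigma(t-\tau)\le(1/b-\tau)^{-1}$ for $0\le\tau<t$. Hence

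$$g(t)=\int_0^t\sigma^2\le \frac{b^2t}{1-bt}.$$

It follows that $g(t)(1-b^2t^2)\le b^2t(1+bt)\le b^2t(1+m(t)t)$. As $m+g=u$, this rearranges to (R2).

*Inverse gamma laws.* Scale so that $u=1$. The tilted density is $f(v)\propto v^{-k-2}e^{-k/v-tv}$, where the shape is $k+1$ and $k\ge4$. The identity $\int(v^2f)'\,dv=0$ gives $t(\sigma^2+m^2)=kg$. Put

$$z=tg'/g>0,\qquad q=tm^2/g=k-z>0 .$$

Logarithmic differentiation of $q$ gives

$$tz'=q(z-1)+2tmz .$$

If $z(t_0)>1$, then $z$ increases after $t_0$. This forces $g(t)\ge g(t_0)t/t_0$, contradicting $g\le1$. Thus $z\le1$ and $q\ge3$. In particular $z\le q$, which is (R1).

Next, $y=(1+t)z$ satisfies

$$ty'=q(y-1)+t(z+2my-q).$$

Wherever $y<1$, the last bracket is nonpositive, so $ty'\le3(y-1)$. If $y(t_0)<1$, then $1-y$ grows at least as a multiple of $t^3$, contradicting $y>0$. Hence $y\ge1$, which is (R2).

*The listed sources.* A Laplace source has exponential $V$, and $t_\nu$ has inverse gamma $V$ of shape $\nu/2$. The density proportional to $\operatorname{sech}^\kappa$ has characteristic function

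$$\frac{|\Gamma((\kappa+i\xi)/2)|^2}{\Gamma(\kappa/2)^2}=\prod_{r\ge0}\Big(1+\frac{\xi^2}{(\kappa+2r)^2}\Big)^{-1}.$$

Its mixing variance is therefore a sum of independent exponential variables with means $2/(\kappa+2r)^2$; see [5]. ∎

### A.2. Proof of Proposition 3.1

Put $\psi(v)=2v\Psi'(v)$. By (2),

$$\psi(v)=\sqrt v\int_0^\infty e^{-\tau}\tau^{-1/2}\chi_0(\tau/v)\,d\tau .$$

Thus $\psi$ is strictly increasing and unbounded, and $\psi\le2\Psi$ by concavity. The derivative of $F(ce_l)-\log c$ is $\{\mathsf E\psi(c^2V_l)-1\}/c$. It vanishes exactly once and changes from negative to positive there. This proves the first assertion, and also the last.

Let $h_l=F(c_le_l)-\log c_l$. For $a\ne0$, put $N(a)^2=\sum_la_l^2e^{2h_l}$ and $q_l=a_l^2e^{2h_l}/N(a)^2$. Then $S_a=\sum_lq_lN(a)^2e^{-2h_l}V_l$. By concavity of $\Psi$ and the definition of $h_l$,

$$F(a)\ge\sum_lq_lF\big(N(a)e^{-h_l}e_l\big)\ge\log N(a). \tag{5}$$

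Hadamard's inequality for $A\operatorname{diag}(e^{h_l})$ now gives $H(A)\ge\sum_lh_l$. This value is attained on $\mathcal M$.

Equality in the first step of (5) requires the variables $e^{-2h_l}V_l$ with $a_l\ne0$ to coincide almost surely. They are independent and at most one is constant, so $a$ has just one nonzero entry. Hence every global minimizer is monomial, and so lies in $\mathcal M$. ∎

### A.3. Derivatives of the risk

For $a\ne0$ and a function $f$ of $t$, define

$$\langle f\rangle_a=\int_0^\infty f(t)\,\mathsf Ee^{-tS_a}\,\mu(dt),\qquad \omega(a)=\langle1\rangle_a,\qquad w_l(a)=\big\langle m_{V_l}(ta_l^2)\big\rangle_a .$$

**Lemma A.1.** *For regular sources, $F$ is $C^2$ away from $0$, and $0<w_l(a)\le\omega(a)<\infty$. The middle inequality is strict exactly when $a_l\ne0$ and $V_l$ is nonconstant. Furthermore, $\partial_lF(a)=w_l(a)a_l$ and*

$$d^T\nabla^2F(a)\,d=\sum_lw_l(a)d_l^2-\int_0^\infty2t\,\mathsf E\Big[\Big(\sum_la_ld_lV_l\Big)^2e^{-tS_a}\Big]\mu(dt). \tag{6}$$

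*Proof.* We have $\mathsf E[V_le^{-tS_a}]=m_{V_l}(ta_l^2)\,\mathsf Ee^{-tS_a}$. The function $m_{V_l}$ starts at $1$ and is strictly decreasing unless $V_l$ is constant. This gives the comparison of $w_l$ with $\omega$.

The two formulas follow by differentiating (2) under the integral. To justify this, note that $|a_ka_l|V_kV_l\le S_a(V_k+V_l)/2$ and that $xe^{-x/2}$ is bounded. So, locally in $a$, the first and second derivatives of $\mathsf E[1-e^{-tS_a}]/(2t)$ are bounded by a constant times $\mathsf Ee^{-tS_a/2}$. Since $S_a$ is regular, (4) bounds this by $(1+t\|a\|^2/2)^{-1}$, which is $\mu$-integrable. The same bound gives $\omega(a)<\infty$. ∎

## Appendix B. Proofs regarding local optima

### B.1. Two lemmas on tilted variances

Let $U$ and $T$ be independent and regular. Put $\langle f\rangle=\int f(t)\,\mathsf Ee^{-t(U+T)}\mu(dt)$ and

$$\Delta_U=\langle\mathsf EU-m_U\rangle,\qquad \Gamma_U=\langle2t\sigma_U^2\rangle .$$

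Define $\Delta_T$ and $\Gamma_T$ in the same way. These quantities are finite by the bounds in Lemma A.1. They are positive for a nonconstant variable and zero for a constant one.

A second moment is at least the variance, and tilting preserves independence. Therefore, for real $\alpha$ and $\beta$,

$$\int_0^\infty2t\,\mathsf E\big[(\beta U-\alpha T)^2e^{-t(U+T)}\big]\mu(dt)\ge\beta^2\Gamma_U+\alpha^2\Gamma_T. \tag{7}$$

**Lemma B.1 (The smaller part).** *If $\mathsf EU\le\mathsf ET$ or $\langle m_U\rangle\le\langle m_T\rangle$, then $\Gamma_U\ge\Delta_U$.*

*Proof.* Let $u=\mathsf EU$, $g=u-m_U$, $\eta(t)=u/(1+ut)$ and $L(t)=\mathsf Ee^{-t(U+T)}$. Then $\langle g\rangle=\Delta_U$ and $\langle tg'\rangle=\Gamma_U/2$.

*Step 1: integration by parts.* The function $t^{1/2}gL$ is nonnegative and vanishes at $0$. Its derivative is

$$t^{-1/2}L\,\{g/2+tg'-tg(m_U+m_T)\}.$$

Thus, for every $R\in(0,\infty]$,

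$$\int_0^Rt^{-1/2}L\;tg(m_U+m_T)\,dt\le\int_0^Rt^{-1/2}L\,(g/2+tg')\,dt .$$

The nonincreasing function $\chi_0$ is, almost everywhere, a positive mixture of indicators of intervals $(0,R)$. Tonelli's theorem gives

$$\langle tg(m_U+m_T)\rangle\le(\Delta_U+\Gamma_U)/2. \tag{8}$$

*Step 2: a single crossing.* By (4), $m_U\ge\eta$. Under either hypothesis we also have $\langle m_T-\eta\rangle\ge0$. Indeed, in the first case (4) gives $m_T\ge\eta$ pointwise, and in the second $\langle m_T\rangle\ge\langle m_U\rangle\ge\langle\eta\rangle$.

By (R1), $1/m_T-1/\eta$ is nonincreasing. So there is $t_0\in[0,\infty)$ with $m_T<\eta$ on $[0,t_0)$ and $m_T\ge\eta$ on $[t_0,\infty)$. Since $tg(t)$ is nonnegative and nondecreasing,

$$\langle tg(m_T-\eta)\rangle\ge t_0g(t_0)\langle m_T-\eta\rangle\ge0 .$$

Consequently

$$\langle tg(m_U+m_T)\rangle\ge2\langle tg\eta\rangle. \tag{9}$$

*Step 3: conclusion.* By (R2), $tg\eta=g-g/(1+ut)\ge g-tg'$. Hence $\langle tg\eta\rangle\ge\Delta_U-\Gamma_U/2$. Combining this with (8) and (9) gives $(\Delta_U+\Gamma_U)/2\ge2\Delta_U-\Gamma_U$, which is the claim. ∎

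The inequality is sharp. Equality holds when $U$ and $T$ are iid exponential and $G(y)=|y|$.

**Lemma B.2.** *Let $U$ be nonconstant, and let $(\alpha,\beta)$ be either $(\langle m_U\rangle,\langle m_T\rangle)$ or $(\mathsf EU,\mathsf ET)$. If $\alpha\Delta_T\le\beta\Delta_U$, then*

$$\alpha\beta\Delta_T<\beta^2\Gamma_U+\alpha^2\Gamma_T .$$

*Proof.* We have $\alpha,\beta,\Gamma_U>0$. If $T$ is constant, the left side is zero and the claim holds. So assume $\Gamma_T>0$.

If $\alpha\le\beta$, Lemma B.1 gives $\beta^2\Gamma_U\ge\beta^2\Delta_U\ge\alpha\beta\Delta_T$. If $\beta\le\alpha$, the same lemma with $U$ and $T$ exchanged gives $\alpha^2\Gamma_T\ge\alpha^2\Delta_T\ge\alpha\beta\Delta_T$. In each case the unused term is positive. ∎

### B.2. Proof of Theorem 4.1

Let $A\notin\mathcal M$ be critical. By Proposition 3.1 it is not monomial. Write $B=A^{-T}$, $w_{kl}=w_l(a_k)$ and $\omega_k=\omega(a_k)$. By Lemma A.1, criticality means that $b_{kl}=w_{kl}a_{kl}$. Therefore

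$$P_{kl}:=a_{kl}b_{kl}=w_{kl}a_{kl}^2$$

is nonnegative and has the same support as $A$. Since $AB^T=B^TA=I$, the matrix $P$ is doubly stochastic.

*Choice of an entry.* The set $\mathcal E=\{(k,l):0<P_{kl}<1\}$ is nonempty. If $(k,l)\in\mathcal E$, then every nonzero entry of row $k$ or of column $l$ also lies in $\mathcal E$, and row $k$ has at least two such entries. Hence $\mathcal E$ meets the column of a non-Gaussian source.

Choose $(i,j)\in\mathcal E$ to minimize $w_{kl}/\omega_k$, and call the minimum $r$. By Lemma A.1, $r<1$ and $V_j$ is nonconstant. Put

$$U=a_{ij}^2V_j,\qquad T=\sum_{l\ne j}a_{il}^2V_l,\qquad u=\mathsf EU,\qquad v=\mathsf ET .$$

The variables $U$ and $T$ are independent and regular, and their bracket is $\langle\cdot\rangle_{a_i}$. Set

$$\alpha=\langle m_U\rangle=P_{ij},\qquad \beta=\langle m_T\rangle=\sum_{l\ne j}P_{il}=1-\alpha .$$

The choice of $(i,j)$ gives

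$$\Delta_U=\alpha\Big(\frac1r-1\Big),\qquad \Delta_T=\omega_iv-\beta=\sum_{l\ne j}P_{il}\Big(\frac{\omega_i}{w_{il}}-1\Big)\le\beta\Big(\frac1r-1\Big).$$

Thus $\alpha\Delta_T\le\beta\Delta_U$.

*The direction.* Let

$$D=a_{ij}\,e_ie_j^T-b_{ij}\,(Ae_j)\,a_i^T .$$

Then

$$\frac{d^2}{d\epsilon^2}H(A+\epsilon D)\Big|_{\epsilon=0}=\operatorname{tr}\{(A^{-1}D)^2\}+\sum_kd_k^T\nabla^2F(a_k)\,d_k. \tag{10}$$

*The determinant.* We have $A^{-1}D=a_{ij}b_ie_j^T-b_{ij}e_ja_i^T$ and $a_i^Tb_i=1$. So the trace in (10) equals

$$2\alpha^2-2\alpha=-2\alpha\beta .$$

*Row $i$.* Here $d_{ij}=\beta a_{ij}$, and $d_{il}=-\alpha a_{il}$ for $l\ne j$. Hence $\sum_lw_{il}d_{il}^2=\beta^2\alpha+\alpha^2\beta=\alpha\beta$, and $\sum_la_{il}d_{il}V_l=\beta U-\alpha T$. By (6) and (7), this row contributes at most

$$\alpha\beta-\beta^2\Gamma_U-\alpha^2\Gamma_T .$$

*The other rows.* For $k\ne i$, we have $d_k=-b_{ij}a_{kj}a_i$. Discard the nonpositive term in (6) and use $w_{kl}\le\omega_k$. Also, $\omega_k\le w_{kj}/r$ whenever $a_{kj}\ne0$. These rows therefore contribute at most

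$$b_{ij}^2\sum_{k\ne i}a_{kj}^2(w_{kj}u+\omega_kv)\le b_{ij}^2\Big(u+\frac vr\Big)\sum_{k\ne i}P_{kj}=\beta\,b_{ij}^2\Big(u+\frac vr\Big).$$

Now $b_{ij}^2u=\alpha^2$ and $b_{ij}^2=\alpha w_{ij}=\alpha r\omega_i$. So the last expression equals

$$\alpha\beta(\alpha+\omega_iv)=\alpha\beta(1+\Delta_T).$$

Adding the three contributions bounds (10) by $\alpha\beta\Delta_T-\beta^2\Gamma_U-\alpha^2\Gamma_T$. This is negative by Lemma B.2. ∎

### B.3. Proof of Theorem 4.2

Let $A\in O_p$ be a critical point of the restriction that is not a signed permutation. With $\Xi=(w_{kl}a_{kl})$, criticality means that $\Sigma=\Xi A^T$ is symmetric.

Choose $(i,j)$ to maximize $\omega_k-w_{kl}$ over the entries with $0<a_{kl}^2<1$, and call the maximum $\gamma$. The matrix $(a_{kl}^2)$ is doubly stochastic, so as before $\gamma>0$ and $V_j$ is nonconstant. Define $U,T,u,v$ as in B.2. Now $u+v=1$, $\Delta_U=u\gamma$ and $\Delta_T\le v\gamma$.

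Put $z=Ae_j$ and $\Omega=a_{ij}(e_iz^T-ze_i^T)$. The second derivative of $H(e^{\epsilon\Omega}A)$ at $0$ is

$$\operatorname{tr}(\Omega^2\Sigma)+\sum_kd_k^T\nabla^2F(a_k)d_k,\qquad D=\Omega A=a_{ij}(e_ie_j^T-za_i^T).$$

We have $\Omega^2=u\{a_{ij}(e_iz^T+ze_i^T)-e_ie_i^T-zz^T\}$ and $\Sigma z=\Xi e_j$. Hence

$$\operatorname{tr}(\Omega^2\Sigma)=-u\langle m_T\rangle-u\sum_{k\ne i}w_{kj}a_{kj}^2 .$$

In row $i$, $d_{ij}=va_{ij}$ and $d_{il}=-ua_{il}$ for $l\ne j$. By (6) and (7), this row contributes at most

$$v^2\langle m_U\rangle+u^2\langle m_T\rangle-v^2\Gamma_U-u^2\Gamma_T .$$

The other rows contribute at most $u\sum_{k\ne i}a_{kj}^2(w_{kj}u+\omega_kv)$.

Apart from the two $\Gamma$ terms, these bounds sum to

$$v^2\langle m_U\rangle-uv\langle m_T\rangle+uv\sum_{k\ne i}a_{kj}^2(\omega_k-w_{kj})\le v^2(\langle m_U\rangle+\Delta_U)-uv\langle m_T\rangle=uv\Delta_T .$$

Lemma B.2 with $(\alpha,\beta)=(u,v)$ shows that the second derivative is negative.

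Finally, $H$ attains its minimum on $O_p$, necessarily at a signed permutation, and it takes the same value at all of them. ∎

### B.4. Proof of Theorem 4.3

Let $C$ be the classical circulant weighing matrix with first row $(-1,1,1,0,1,0,0)$, indexed modulo $7$. It satisfies $CC^T=4I$. The supports of any two rows, and of any two columns, share exactly two positions. Put $Q=\frac12C\oplus I_{p-7}\in O_p$, and write $\|A\|_1=\sum_{k,l}|a_{kl}|$.

**Lemma B.3.** *The matrix $Q$ is a strict local minimizer of $\|\cdot\|_1$ on $O_p$.*

*Proof.* Let $Q+D\in O_p$ with $D$ small, and let $D_{\rm off}$ be the part of $D$ outside the support of $Q$. Each row satisfies $q_k^Td_k=-\|d_k\|^2/2$, and its sign vector is $2q_k$ or $q_k$. Therefore

$$\|Q+D\|_1-\|Q\|_1\ge\|D_{\rm off}\|_1-\|D\|_F^2 .$$

Suppose the lemma fails. Normalizing such matrices $D$ and passing to a limit gives a nonzero $D=(q_{kl}x_{kl})$, supported within the support of $Q$, with

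$$QD^T+DQ^T=0,\qquad Q^TD+D^TQ=0 .$$

Fix $d\in\{1,2,4\}$. In the first block, rows $i$ and $i+d$ share the columns $i+d$ and $i+2d$. Among these four entries of $C$, only the one at $(i+d,i+d)$ is negative. The equations for this pair of rows and this pair of columns are

$$x_{i,i+d}+x_{i+d,i+d}=x_{i,i+2d}+x_{i+d,i+2d},$$

$$x_{i,i+d}+x_{i,i+2d}=x_{i+d,i+d}+x_{i+d,i+2d}.$$

Hence $x_{i,i+d}=x_{i+d,i+2d}$ and $x_{i,i+2d}=x_{i+d,i+d}$. Since $7$ is prime, the first identity makes $x$ constant on each of the cyclic diagonals $1,2,4$. The second identifies these constants with every entry of the main diagonal.

So $x$ is constant on the support of the first block. The equations $q_k^Td_k=0$ now force $D=0$ in both blocks, a contradiction. ∎

To prove the theorem, take $V_j=\lambda^2$ with probability $\delta/\lambda$, and $V_j=1$ otherwise. Normalizing $\mathsf EV_j$ to one only rescales $A$, so we omit it.

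For both contrasts, $\Psi(v)=b\sqrt v+O(1)$ for some $b>0$. Split $F(a)$ according to whether none, one, or several of the $V_j$ equal $\lambda^2$. The last case contributes $O(1/\lambda)$. So, for fixed $\delta$ and as $\lambda\to\infty$,

$$H(A)\to H_0(A)+b\delta\|A\|_1,\qquad H_0(A)=-\log|\det A|+\sum_k\Psi(\|a_k\|^2), \tag{11}$$

uniformly on compact subsets of $GL_p$. By Hadamard's inequality and the first paragraph of A.2, the minimizers of $H_0$ form the set $c_0O_p$ for a unique $c_0>0$.

Choose a small closed ball $\mathcal B\subset GL_p$ about $A_0=c_0Q$ that contains no monomial matrix. By Lemma B.3, we may arrange that the compact set

$$\{A\in\partial\mathcal B:\ \|A\|_1\le\|A_0\|_1\}$$

does not meet $c_0O_p$. On this set, $H_0-H_0(A_0)$ is bounded below by a positive constant. On the rest of $\partial\mathcal B$, we have $H_0\ge H_0(A_0)$ and $\|A\|_1>\|A_0\|_1$. Hence, for small $\delta>0$, the limit in (11) is strictly larger on all of $\partial\mathcal B$ than at $A_0$.

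Fix such a $\delta$. For large $\lambda$, we get $\min_{\partial\mathcal B}H>H(A_0)$, so $H$ has a local minimizer inside $\mathcal B$. By the uniform strong law of large numbers on $\mathcal B$, the same holds for $H_n$ almost surely for all large $n$. ∎

## Appendix C. Proof of Theorem 5.1

The transfer from population to sample critical points follows a standard pattern; compare [22]. All statements below hold almost surely for large $n$.

*Compactness.* The uniform strong law on the unit sphere gives $\mathsf P_n|a^Ts|\ge c\|a\|$ for all $a$, with a fixed $c>0$. At a critical point of $H_n$,

$$A^{-T}=\mathsf P_n[\kappa\tanh(As)s^T].$$

This bounds the entries of $A^{-1}$. It also gives $\kappa\mathsf P_n[(a_k^Ts)\tanh(a_k^Ts)]=1$. Since $y\tanh y\ge|y|-1$, we obtain $c\|a_k\|\le1+1/\kappa$. Thus all critical points lie in a fixed compact set $K\subset GL_p$, which we enlarge to contain a neighborhood of $\mathcal M$.

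The sublevel sets of $H_n$ are compact in $GL_p$ as well. Indeed, Hadamard's inequality gives

$$H_n(A)\ge\sum_k(\kappa c\|a_k\|-\log\|a_k\|-\kappa\log2),$$

which bounds the rows. The inequality $H_n(A)\ge-\log|\det A|$ keeps the determinant away from zero.

*Nondegeneracy on $\mathcal M$.* This is the classical stability calculation [2, 10]. At $A=\operatorname{diag}(c_l)$, formulas (6) and (10) give the Hessian form

$$\sum_k\big\{c_k^{-2}+\mathsf E[s_k^2G''(c_ks_k)]\big\}d_{kk}^2+\sum_{k<l}\Big\{\omega_kd_{kl}^2+\omega_ld_{lk}^2+\frac{2d_{kl}d_{lk}}{c_kc_l}\Big\}.$$

Here $G''>0$. Also $\omega_kc_k^2\ge w_{kk}c_k^2=1$, with equality only for a Gaussian source. Hence $\omega_k\omega_lc_k^2c_l^2>1$ for $k\ne l$, and the form is positive definite.

*Part 1.* The functions $G'$ and $G''$ are bounded, and $\mathsf E\|s\|^2<\infty$. So $H_n\to H$ uniformly on $K$, together with the first two derivatives.

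Choose disjoint closed balls of equal radius about the points of $\mathcal M$, on which $\nabla^2H$ is positive definite. On $K$ minus the interiors of these balls, the continuous function

$$\max\{\|\nabla H\|,\,-\lambda_{\min}(\nabla^2H)\}$$

has a positive minimum, by Theorem 4.1. Therefore every critical point of $H_n$ outside the balls is a strict saddle.

On each ball, $H_n$ is strongly convex with a modulus independent of $n$, and it is larger on the boundary than at the center. So it has exactly one critical point there, which is a local minimizer. Since $H_n$ is invariant under signed row permutations, these $2^pp!$ points have a common value. They are global minimizers because the sublevel sets are compact.

By strong convexity, the distance from such a point to the center $A_*$ of its ball is $O(\|\nabla H_n(A_*)\|)$. This gradient is an average of centered iid terms with finite variance, so the distance is $O_p(n^{-1/2})$.

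*Part 2.* In terms of $A=WM$, the iteration (3) is $A_{r+1}=\mathcal T(A_r)$, where

$$\mathcal T(A)=A-\rho\,\nabla H_n(A)A^TA .$$

Choose $\ell$ such that $\mathcal O=\{H_n<\ell\}$ contains $\mathcal KM$. This open set has compact closure in $GL_p$. For all small $\rho$, the derivative of $\mathcal T$ is invertible on $\mathcal O$, and Taylor's theorem gives a constant $c'>0$ with

$$H_n(\mathcal T(A))\le H_n(A)-c'\rho\|\nabla H_n(A)\|^2,\qquad A\in\mathcal O. \tag{12}$$

In particular, $\mathcal T(\mathcal O)\subset\mathcal O$.

We first show that every orbit converges, by the argument of [1]. The Łojasiewicz inequality [21] states that if $f$ is real analytic near $x_0$, then $|f-f(x_0)|^\theta\le C\|\nabla f\|$ near $x_0$, for some $\theta\in(0,1)$ and some $C$. The function $H_n$ is real analytic on $GL_p$.

Put $\delta_r=H_n(A_r)-\lim_qH_n(A_q)$. If some $\delta_r$ is zero, then (12) shows that the orbit is eventually constant. Otherwise, cover the compact set of its limit points by finitely many Łojasiewicz neighborhoods. This gives $\delta_r^\theta\le C\|\nabla H_n(A_r)\|$ for all large $r$. By concavity and (12),

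$$\delta_r^{1-\theta}-\delta_{r+1}^{1-\theta}\ge(1-\theta)\delta_r^{-\theta}(\delta_r-\delta_{r+1})\ge c''\|\nabla H_n(A_r)\|$$

for some $c''>0$. The step lengths are therefore summable, and the orbit converges to a critical point in $\mathcal O$.

At a critical point, the derivative of $\mathcal T$ is $I-\rho\,\mathcal Q\,\nabla^2H_n$, where $\mathcal Q:D\mapsto DA^TA$ is symmetric and positive definite. At a strict saddle, this derivative has an eigenvalue greater than one.

We now apply [18, Theorem 2]. It states that, for a $C^1$ self-map of a manifold with everywhere invertible derivative, the initial points whose orbits converge to fixed points with an eigenvalue of modulus greater than one form a null set. By Part 1, almost every orbit therefore converges to a global minimizer of $H_n$. ∎

## References

[1] Absil, P.-A., Mahony, R. and Andrews, B. (2005). Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16.

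[2] Amari, S., Chen, T.-P. and Cichocki, A. (1997). Stability analysis of learning algorithms for blind source separation. *Neural Networks* 10.

[3] Amari, S., Cichocki, A. and Yang, H. H. (1996). A new learning algorithm for blind signal separation. *Adv. Neural Inf. Process. Syst.* 8.

[4] Barlow, R. E., Marshall, A. W. and Proschan, F. (1963). Properties of probability distributions with monotone hazard rate. *Ann. Math. Statist.* 34.

[5] Barndorff-Nielsen, O., Kent, J. and Sørensen, M. (1982). Normal variance-mean mixtures and $z$ distributions. *Internat. Statist. Rev.* 50.

[6] Bell, A. J. and Sejnowski, T. J. (1995). An information-maximization approach to blind separation and blind deconvolution. *Neural Comput.* 7.

[7] Benveniste, A., Goursat, M. and Ruget, G. (1980). Robust identification of a nonminimum phase system. *IEEE Trans. Automat. Control* 25.

[8] Bubeck, S. and Eldan, R. (2014). The entropic barrier: a simple and optimal universal self-concordant barrier. arXiv:1412.1587.

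[9] Cardoso, J.-F. (1997). Infomax and maximum likelihood for blind source separation. *IEEE Signal Process. Lett.* 4.

[10] Cardoso, J.-F. and Laheld, B. (1996). Equivariant adaptive source separation. *IEEE Trans. Signal Process.* 44.

[11] Chaudhuri, A., Bhattacharya, A. and Ni, Y. (2025). Consistent DAG selection for Bayesian causal discovery under general error distributions. arXiv:2508.00993.

[12] Cheung, C. C. and Xu, L. (2000). Some global and local convergence analysis on the information-theoretic independent component analysis approach. *Neurocomputing* 30.

[13] Comon, P. (1994). Independent component analysis, a new concept? *Signal Process.* 36.

[14] Delfosse, N. and Loubaton, P. (1995). Adaptive blind separation of independent sources: a deflation approach. *Signal Process.* 45.

[15] Forré, P. (2026). Foundations of independent component analysis. arXiv:2608.13229.

[16] Hyvärinen, A. (1999). Fast and robust fixed-point algorithms for independent component analysis. *IEEE Trans. Neural Netw.* 10.

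[17] Jin, D. (2026). Local maxima of the entrywise $\ell_4$ norm on the orthogonal group. arXiv:2607.12431.

[18] Lee, J. D., Panageas, I., Piliouras, G., Simchowitz, M., Jordan, M. I. and Recht, B. (2019). First-order methods almost always avoid strict saddle points. *Math. Program.* 176.

[19] Liu, Z.-Y., Chiu, K.-C. and Xu, L. (2004). One-bit-matching conjecture for independent component analysis. *Neural Comput.* 16.

[20] Ma, J., Liu, Z. and Xu, L. (2005). A further result on the ICA one-bit-matching conjecture. *Neural Comput.* 17.

[21] Łojasiewicz, S. (1965). *Ensembles semi-analytiques.* IHÉS lecture notes.

[22] Mei, S., Bai, Y. and Montanari, A. (2018). The landscape of empirical risk for nonconvex losses. *Ann. Statist.* 46.

[23] Palmer, J. A., Kreutz-Delgado, K. and Makeig, S. (2010). Strong sub- and super-Gaussianity. In *Latent Variable Analysis and Signal Separation.* Springer.

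[24] Pham, D. T. and Garat, P. (1997). Blind separation of mixture of independent sources through a quasi-maximum likelihood approach. *IEEE Trans. Signal Process.* 45.

[25] Shimizu, S., Hoyer, P. O., Hyvärinen, A. and Kerminen, A. (2006). A linear non-Gaussian acyclic model for causal discovery. *J. Mach. Learn. Res.* 7.

[26] Wei, T. (2014). A study of the fixed points and spurious solutions of the FastICA algorithm. arXiv:1408.6693.

[27] Xu, L. (2007). One-bit-matching theorem for ICA, convex-concave programming on polyhedral set, and distribution approximation for combinatorics. *Neural Comput.* 19.
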